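\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\SA}{{\mathcal{A}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\begin{document}

\title[Rational line arrangements]{Lattice points and Chern slopes of
rational line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider the ratios $\bar c_1^2/\bar c_2$ of the logarithmic Chern numbers
of line arrangements defined over $\QQ$. Eterovi\'c, Figueroa and Urz\'ua
showed that they are dense in $[2,19/8]$, and left open whether they
accumulate anywhere beyond $19/8=2.375$. We prove that they do: they are
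dense in $[2,27/11]$. The proof uses an exact formula for the Chern numbers
of the arrangement defined by the lattice points of a convex body. We also
show that $27/11=2.4545\ldots$ is not the largest accumulation point.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\SA$ be an arrangement of $d$ lines in the projective plane over a
field $k$, with no point lying on $d-1$ or more of them. For $m\geq 2$, let
$t_m$ be the number of points which lie on exactly $m$ lines. Blowing up the
points with $m\geq 3$ turns $\SA$ into a normal crossing divisor, and the
bundle of $1$-forms with logarithmic poles along this divisor has Chern
numbers
\begin{equation}
\label{chern}
\bar c_1^2=9-5d+\sum (3m-4)t_m,\qquad
\bar c_2=3-2d+\sum (m-1)t_m .
\end{equation}
The quotient $\bar c_1^2/\bar c_2$ is the Chern slope of $\SA$. We denote by
$\Sigma(k)\subset\RR$ the set of accumulation points of the Chern slopes of
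all such arrangements over $k$.

Over $\CC$ the slope is at most $8/3$ (\cite{So}), and over $\RR$ it is at
most $5/2$, with equality when all the cells of the arrangement are triangles
(\cite{Me}, \cite{Hi}). The sets $\Sigma(k)$ were studied by Eterovi\'c,
Figueroa and Urz\'ua \cite{E-F-U}. They show that $\Sigma(\RR)=[2,5/2]$,
using arrangements attached to regular polygons. These are not available
over $\QQ$, and there they obtain
$$
[2,19/8]\subset\Sigma(\QQ)\subset[2,5/2].
$$
The gap between the two intervals is the subject of one of the two open
problems of their paper (the other one concerns $\Sigma(\CC)$). As far as we
know, no element of $\Sigma(\QQ)$ larger than $19/8$ has been found.

We prove that the first inclusion is strict: $\Sigma(\QQ)$ contains
$[2,27/11]$ (theorem \ref{ball}), and in fact the slightly longer interval
$[2,\,2.4547]$ (theorem \ref{flat}). This covers more than three fifths of
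the gap. We do not determine $\Sigma(\QQ)$ completely. In particular, we do
not decide whether it contains $5/2$.

The idea is to use all the lines $ax+by+cz=0$ whose coefficient vector
$(a,b,c)\in\ZZ^3$ lies in a symmetric convex body $K$. Configurations of this
kind are familiar in incidence geometry (see for instance \cite{B-H-P-T}).
They have points of many different multiplicities, but there is no need to
know the individual numbers $t_m$. Convexity implies that the two sums in
(\ref{chern}) are exact linear combinations of two counts of pairs of lattice
points in $K$ (proposition \ref{exact}). For large dilates of $K$ the slope
then depends only on the probability that the sum of two random points of $K$
lies in $K$.

Among dilates of a fixed body the ball is the best choice, and it gives
$27/11$. To go further we stretch a body in two directions only, and this is
done in section \ref{flatsection}.

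\section{Lines of bounded height}
\label{height}

By a body we mean a compact convex set $K\subset\RR^3$ with non-empty
interior such that $K=-K$. A non-zero vector of a lattice is primitive if it
is not a multiple of another lattice vector by an integer greater than $1$.
A primitive vector $v\in\ZZ^3$ defines a line
$$
\ell_v=\{x\in\PP^2: v\cdot x=0\},
$$
and $\ell_v=\ell_w$ only when $v=\pm w$. Let $\SA(K)$ be the arrangement over
$\QQ$ formed by the lines $\ell_v$ with $v\in K$.

We call an ordered pair $(v,w)$ of vectors of $\ZZ^3$ a primitive pair if it
is a basis of the lattice $\ZZ^3\cap(\RR v+\RR w)$. Equivalently, $v$ and $w$
are linearly independent modulo every prime. Put
\begin{align*}
P(K)&=\#\{\text{primitive pairs }(v,w):\ v,w\in K\},\\
Q(K)&=\#\{\text{primitive pairs }(v,w):\ v,w,v+w\in K\}.
\end{align*}
We will need the density of primitive pairs. Below, $\varphi$ is Euler's
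function.

\begin{proposition}
\label{density}
As $R\to\infty$, the following hold.

(a) If $\Omega\subset\RR^3\times\RR^3$ is bounded and convex, the number of
primitive pairs in $R\Omega$ is
$$
\frac{\vol(\Omega)}{\zeta(2)\zeta(3)}\,R^6+o(R^6).
$$

(b) Fix integers $(a,b)\neq(0,0)$, and let $g=\gcd(a,b)$. If
$\Omega\subset\RR^2\times\RR^2$ is bounded and convex, the number of integer
points $(v',w')\in R\Omega$ such that $((v',a),(w',b))$ is a primitive pair is
$$
\frac{\varphi(g)}{g}\,\frac{\vol(\Omega)}{\zeta(2)}\,R^4+o(R^4).
$$
\end{proposition}

The density in (a) is well known (see \cite{E-W} for boxes), and (b) is a
variant of it. Both are proved in section \ref{proofdensity}.

The next lemma is a form of the classical mediant property of Farey
fractions. The induction is the one used to blow down smooth toric surfaces
(cf. \cite[\S 2.5]{Fu}).

\begin{lemma}
\label{farey}
Let $\Lambda$ be a lattice in a Euclidean plane, and let $C=-C$ be a bounded
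convex set containing exactly $2m$ primitive vectors of $\Lambda$, with
$m\geq2$. Then there are $8(2m-3)$ ordered bases $(v,w)$ of $\Lambda$ with
$v,w\in C$, and exactly $12(m-2)$ of them satisfy $v+w\in C$.
\end{lemma}

\begin{proof}
Order the $2m$ vectors cyclically by their argument. Two consecutive vectors
$u$, $v$ make an angle smaller than $\pi$, and the triangle with vertices
$0$, $u$, $v$ lies in $C$. It has no lattice point other than its vertices,
since such a point would be a positive multiple of a primitive vector of $C$
lying strictly between $u$ and $v$. Hence $(u,v)$ is a basis of $\Lambda$.

If $m=2$, the vectors are $\pm u$, $\pm v$, and they form $8$ ordered bases.
The sum of the two vectors of such a basis is primitive and different from
$\pm u$, $\pm v$, so it is not in $C$. This proves the lemma for $m=2$.

Let $m\geq3$. Choose $v$ of maximal length among the $2m$ vectors, and let
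$u$ and $w$ be its two neighbours. Normalize the determinant so that
$\det(u,v)=\det(v,w)=1$. Then $\det(u+w,v)=0$, so
$$
u+w=jv,\qquad j=\det(u,w)\in\ZZ.
$$
The vector $-u$ is $m\geq 3$ steps away from $u$, so the angle from $u$ to
$w$ is smaller than $\pi$. Therefore $j>0$ and $|u+w|<2|v|$, which gives
$v=u+w$.

The lattice vectors $x$ with $\det(v,x)=1$ are the vectors $w+iv$, $i\in\ZZ$,
and they are primitive. They lie on a line which misses the origin, so at
most two of them have length $\leq|v|$. Those which belong to $C$ are thus
$w$ and $w-v=-u$. It follows that the vectors of $C$ which form a basis with
$v$ are $\pm u$ and $\pm w$, and hence exactly $16$ ordered bases contain $v$
or $-v$.

The second number in the statement counts the ordered triples of vectors of
$C$ with sum zero, any two of which form a basis. Those which contain $v$ or
$-v$ are the permutations of $\pm(v,-u,-w)$, and there are $12$ of them.

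Let $C'\subset C$ be the convex hull of the remaining $2m-2$ vectors. They lie
in the disc of radius $|v|$, of which $v$ and $-v$ are extreme points, so
$\pm v\notin C'$. Thus $C'$ contains exactly $2m-2$ primitive vectors. In
passing from $C$ to $C'$ the two counts drop by $16$ and $12$, and we conclude
by induction.
\end{proof}

\begin{proposition}
\label{exact}
For any body $K$, the numbers (\ref{chern}) of the arrangement $\SA(K)$ are
$$
\bar c_1^2=9-5d+\frac{P(K)}{4}-\frac{Q(K)}{12},\qquad
\bar c_2=3-2d+\frac{P(K)}{8}-\frac{Q(K)}{12}.
$$
\end{proposition}

\begin{proof}
Let $x$ be a point which lies on exactly $m\geq2$ lines of $\SA(K)$. It is a
rational point, so $\Lambda_x=\ZZ^3\cap x^\perp$ is a lattice of rank $2$. A
vector of $\Lambda_x$ is primitive in $\Lambda_x$ if and only if it is
primitive in $\ZZ^3$. Hence $K\cap x^\perp$ contains exactly $2m$ primitive
vectors of $\Lambda_x$.

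Every basis of $\Lambda_x$ is a primitive pair. Conversely, a primitive pair
$(v,w)$ of vectors of $K$ is a basis of $\Lambda_x$ for exactly one point $x$,
namely $\ell_v\cap\ell_w$. Summing lemma \ref{farey} over all $x$ we get
$$
P(K)=8\sum(2m-3)t_m,\qquad Q(K)=12\sum(m-2)t_m .
$$
Now substitute in (\ref{chern}) the identities
$$
3m-4=2(2m-3)-(m-2),\qquad m-1=(2m-3)-(m-2).
$$
\end{proof}

For a body $K$, define
$$
\rho(K)=\frac{\vol\{(v,w)\in K\times K:\ v+w\in K\}}{\vol(K)^2}.
$$

\begin{corollary}
\label{limit}
As $R\to\infty$, the arrangements $\SA(RK)$ satisfy $d/\bar c_2\to0$, and
their Chern slopes converge to
$$
1+\frac{3}{3-2\rho(K)}.
$$
This limit is at most $27/11$, and it is equal to $27/11$ if $K$ is a ball.
\end{corollary}

\begin{proof}
Apply proposition \ref{density}(a) to $K\times K$ and to its convex subset
defined by $v+w\in K$. We find that $P=P(RK)$ is asymptotic to a positive
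multiple of $R^6$, and that $Q=Q(RK)$ satisfies $Q/P\to\rho(K)$. On the other
hand $d=O(R^3)$. Since $Q\leq P$, proposition \ref{exact} gives
$d/\bar c_2\to 0$ and
\begin{equation}
\label{slope}
\frac{\bar c_1^2}{\bar c_2}=1+\frac{3}{3-2Q/P}+o(1).
\end{equation}
In particular $\bar c_2>0$ for large $R$, which rules out a point on $d-1$ or
more lines.

Let $B$ be the unit ball. Two unit balls whose centres are at distance
$s\leq2$ meet in a fraction $1-\frac34s+\frac1{16}s^3$ of their volume. Hence
$$
\rho(B)=\int_0^1\Big(1-\frac{3s}{4}+\frac{s^3}{16}\Big)3s^2\,ds
=1-\frac{9}{16}+\frac1{32}=\frac{15}{32},
$$
and the limit is $1+16/11=27/11$.

Finally, Riesz's rearrangement inequality \cite[thm 3.7]{L-L} says that for
measurable sets $X,Y,Z\subset\RR^n$ of finite volume, the volume of
$\{(x,y)\in X\times Y: x-y\in Z\}$ does not decrease when each of the three
sets is replaced by the ball of the same volume centred at the origin. As
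$K=-K$, this gives $\rho(K)\leq\rho(B)$.
\end{proof}

To pass from one limit to a whole interval we add general lines, as in
\cite{E-F-U}. We include the argument.

\begin{lemma}
\label{interval}
Suppose that there is a sequence of arrangements over $\QQ$ with
$d/\bar c_2\to0$ whose Chern slopes converge to $s>2$. Then
$[2,s]\subset\Sigma(\QQ)$.
\end{lemma}

\begin{proof}
Take a member of the sequence with slope greater than $2$, and put
$c=\bar c_2$ and $e=\bar c_1^2-2\bar c_2$. Add rational lines to it one at a
time, each of them avoiding the intersection points of the previous lines.
When such a line is added to $j$ lines, $\bar c_1^2$ increases by $2j-5$ and
$\bar c_2$ by $j-2$. After $i$ steps the slope is therefore $2+f_i$, where
$$
f_i=\frac{e-i}{b_i},\qquad b_i=c+i(d-2)+\binom i2 .
$$
As $i$ goes from $0$ to $e$, the number $f_i$ decreases from $e/c$ to $0$, and
$$
f_i-f_{i+1}=\frac{1+f_i\,(d+i-2)}{b_{i+1}}\leq
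\frac1c+\frac ec\cdot\frac{d+i}{c+\binom i2}.
$$
Along the sequence $c\to\infty$, $d/c\to0$ and $e/c\to s-2$. So the right hand
side tends to zero uniformly in $i$ (consider separately $i\leq\sqrt c$ and
$i>\sqrt c$). The slopes obtained in this way are thus dense in $[2,s]$.
\end{proof}

\begin{theorem}
\label{ball}
Every number in $[2,27/11]$ is an accumulation point of Chern slopes of line
arrangements defined over $\QQ$. In particular $\Sigma(\QQ)\neq[2,19/8]$.
\end{theorem}

\begin{proof}
By corollary \ref{limit}, the arrangements $\SA(RB)$ satisfy the hypothesis of
lemma \ref{interval} with $s=27/11$.
\end{proof}

\section{Lines with one bounded coefficient}
\label{flatsection}

Corollary \ref{limit} might suggest that $27/11$ is the largest element of
$\Sigma(\QQ)$. This is not so. If the third coordinate is kept bounded, the
lattice points lie on finitely many horizontal planes, and the pairs of planes
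are weighted by the factors $\varphi(g)/g$ of proposition \ref{density}(b).
Riesz's inequality no longer bounds the limit. We will use the ellipsoids
$$
K_R=\Big\{(x,y,z)\in\RR^3:\ \frac{x^2+y^2}{R^2}+z^2\leq36\Big\}.
$$

Their horizontal sections are discs, so we first calculate the volume
attached to three discs. For positive numbers $A$, $B$, $C$ put
$$
J(A,B,C)=\frac1{\pi^2}\vol\{(u,v)\in\RR^2\times\RR^2:\
|u|^2\leq A,\ |v|^2\leq B,\ |u+v|^2\leq C\}.
$$

\begin{lemma}
\label{discs}
Suppose that $\sqrt A$, $\sqrt B$, $\sqrt C$ are the sides of a triangle of
area $\Delta>0$, with opposite angles $\alpha$, $\beta$, $\gamma$. Then
$$
\pi J(A,B,C)=\alpha BC+\beta CA+\gamma AB-\Delta(A+B+C).
$$
\end{lemma}

\begin{proof}
The function $J$ is symmetric, because the permutations of $(u,v,-u-v)$
preserve volume, and it is homogeneous of degree $2$. Integrating first over
the pairs with $u+v$ fixed, we see that $\pi\,\partial J/\partial C$ is the
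area of the intersection of two discs of radii $\sqrt A$ and $\sqrt B$ whose
centres are at distance $\sqrt C$. That is,
$$
\pi\frac{\partial J}{\partial C}=\beta A+\alpha B-2\Delta .
$$
The other two derivatives follow by symmetry, and Euler's identity for
homogeneous functions gives the formula.
\end{proof}

\begin{theorem}
\label{flat}
As $R\to\infty$, the Chern slopes of $\SA(K_R)$ converge to a number greater
than $2.4547$. Every number in $[2,\,2.4547]$ belongs to $\Sigma(\QQ)$.
\end{theorem}

\begin{proof}
The planes $z=\pm6$ contain no primitive vector of $K_R$. For an integer $a$
with $|a|\leq5$, the section of $K_R$ by the plane $z=a$ is a disc of radius
$R\sqrt{A_a}$, where $A_a=36-a^2$. Thus
$$
(A_0,\ldots,A_5)=(36,35,32,27,20,11).
$$
Clearly $d=O(R^2)$. By lemma \ref{farey}, only $O(R^2)$ primitive pairs of
$K_R$ have both vectors on the plane $z=0$. For all the other pairs of planes
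we use proposition \ref{density}(b), and we obtain
$$
P(K_R)\sim\frac{\pi^2R^4}{\zeta(2)}\,p,\qquad
Q(K_R)\sim\frac{\pi^2R^4}{\zeta(2)}\,q,
$$
where
$$
p=\sum\frac{\varphi(g)}{g}A_aA_b,\qquad
q=\sum\frac{\varphi(g)}{g}J(A_a,A_b,A_{a+b}).
$$
Here $g=\gcd(a,b)$. The first sum runs over the pairs $(a,b)\neq(0,0)$ with
$|a|,|b|\leq5$, and the second one over the $90$ of them which also satisfy
$|a+b|\leq5$.

To calculate $p$ we use $\varphi(g)/g=\sum_{e|g}\mu(e)/e$. For $e=1,2,3,5$,
the sum of the $A_a$ with $e|a$ and $|a|\leq 5$ is respectively $286$, $140$,
$90$ and $58$. Hence
$$
p=(286^2-36^2)-\frac{140^2-36^2}{2}-\frac{90^2-36^2}{3}
-\frac{58^2-36^2}{5}=68666.4 .
$$

To calculate $q$ we group the pairs $(a,b)$ according to the unordered triple
$|a|,|b|,|a+b|$. A triple with two equal entries comes from $6$ pairs, and any
other triple from $12$. In the following table the weight is this number
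multiplied by $\varphi(g)/g$. The last column is obtained from lemma
\ref{discs}, using
$$
16\Delta^2=4BC-(B+C-A)^2,\qquad \cot\alpha=\frac{B+C-A}{4\Delta},
$$
and similarly for $\beta$ and $\gamma$. Its entries are correct to within
$0.02$.
$$
\begin{array}{c|c|c|r|r}
\text{triple} & \text{weight} & A,B,C & 16\Delta^2 & J(A,B,C)\\ \hline
1,1,0 & 6 & 35,35,36 & 3744 & 732.01\\
2,2,0 & 3 & 32,32,36 & 3312 & 648.48\\
3,3,0 & 4 & 27,27,36 & 2592 & 512.16\\
4,4,0 & 3 & 20,20,36 & 1584 & 329.50\\
5,5,0 & 24/5 & 11,11,36 & 288 & 119.79\\
1,1,2 & 6 & 35,35,32 & 3456 & 676.15\\
2,2,4 & 3 & 32,32,20 & 2160 & 428.68\\
1,2,3 & 12 & 35,32,27 & 2880 & 565.73\\
1,3,4 & 12 & 35,27,20 & 2016 & 404.16\\
1,4,5 & 12 & 35,20,11 & 864 & 200.07\\
2,3,5 & 12 & 32,27,11 & 1152 & 238.80
\end{array}
$$
The weighted sum of the last column is $32197.692$, and the weights add up to
$77.8$. Therefore $q>32196$, and
$$
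\frac qp>0.46887>\frac{15}{32}.
$$
As before, proposition \ref{exact} gives $d/\bar c_2\to0$ and formula
(\ref{slope}). So the slopes converge to
$$
1+\frac{3}{3-2q/p}>1+\frac{3}{2.06226}>2.4547 .
$$
The second assertion follows from lemma \ref{interval}.
\end{proof}

\section{Proof of proposition \ref{density}}
\label{proofdensity}

We sieve by the primes up to a bound $M$, and then estimate the effect of the
larger primes. The treatment of the very large primes in (a) is the one of
Ekedahl's sieve \cite{Ek}. In this section $p$ denotes a prime.

(a) The proportion of pairs in $(\ZZ/p)^3\times(\ZZ/p)^3$ which are linearly
independent is $(1-p^{-3})(1-p^{-2})$. A bounded convex set is Jordan
measurable, so the integer points of $R\Omega$ become equidistributed modulo
any fixed integer. By the Chinese remainder theorem, the number of integer
pairs in $R\Omega$ which are independent modulo every $p\leq M$ is
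$$
\vol(\Omega)R^6\prod_{p\leq M}(1-p^{-2})(1-p^{-3})+o(R^6).
$$
As $M\to\infty$ the product tends to $1/(\zeta(2)\zeta(3))$. Since $R\Omega$
lies in a cube $[-N,N]^6$ with $N=O(R)$, it is enough to prove the following.

\textbf{Claim.} Let $N\geq2$. The number of integer pairs $(v,w)\in[-N,N]^6$
which are dependent modulo some prime $p>M$ is $O(N^6/M+N^5)$, with an
absolute constant.

First take $M<p\leq N$. There are $p^4+p^3-p\leq 2p^4$ dependent pairs modulo
$p$, and each of them has at most $(3N/p)^6$ representatives in the cube.
These primes account for $O(N^6\sum_{p>M}p^{-2})=O(N^6/M)$ pairs.

Now take $p>N$. We may discard the $O(N^5)$ pairs on which the polynomial
$v_1(v_1w_2-v_2w_1)$ vanishes. Fix the five coordinates
$v_1,v_2,v_3,w_1,w_2$ of one of the remaining pairs. The prime $p$ has to
divide the non-zero integer $v_1w_2-v_2w_1$, whose absolute value is at most
$2N^2\leq N^3$. This leaves at most two possibilities for $p$. Neither of them
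divides $v_1$, because $0<|v_1|\leq N$. So for each of them the congruence
$$
v_1w_3\equiv v_3w_1 \pmod p
$$
determines $w_3$ modulo $p$, and allows at most two values of $w_3$ in
$[-N,N]$. These primes account for $O(N^5)$ pairs, and the claim is proved.

(b) Put $v=(v',a)$ and $w=(w',b)$. If $p\nmid g$, the third coordinates show
that a linear relation between $v$ and $w$ modulo $p$ has to be a multiple of
$bv-aw=0$. Thus $v$ and $w$ are dependent modulo $p$ exactly when $p$ divides
the vector
$$
y=bv'-aw'\in\ZZ^2 .
$$
The map $(v',w')\mapsto y$ is surjective modulo $p$, so the proportion of
independent pairs is $1-p^{-2}$. If $p\mid g$, then $v$ and $w$ are independent
modulo $p$ exactly when $v'$ and $w'$ are, and the proportion is
$(1-p^{-1})(1-p^{-2})$. The product of these proportions over all primes is
$\varphi(g)/(g\,\zeta(2))$.

It remains to bound the number of pairs which are dependent modulo some prime
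$p>M$, where we may assume $M\geq g$. On $R\Omega$ the vector $y$ has length
$O(R)$, and each of its values is taken at $O(R^2)$ integer points. The number
of non-zero vectors of length $O(R)$ in $p\ZZ^2$ is $O(R^2/p^2)$. Summing over
$p>M$, and adding the value $y=0$, we get $O(R^4/M+R^2)$ pairs, with a
constant depending only on $\Omega$, $a$ and $b$. Letting first $R$ and then
$M$ tend to infinity, we obtain (b). \qed

\end{document}
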